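\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\mc}{{\mathbb C}}
\newcommand{\mz}{{\mathbb Z}}
\newcommand{\ma}{{\mathbb A}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\ep}{\varepsilon}
\newcommand{\si}{\sigma}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}

\begin{center}
{\large\bf Rationally Smooth Points of Schubert Varieties\\
and Peterson's Theorem in Characteristic Two}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip
{\footnotesize {\bf Abstract} Peterson proved that a rationally smooth point of a
Schubert variety of type $ADE$ is smooth. This fails in types $B$ and $C$, and we
determine what replaces it. Let $G$ be semisimple with no factor of type $F_4$ or
$G_2$. We show that a Schubert variety $X(w)\subset G/B$ is rationally smooth at a
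$T$-fixed point $x$ exactly when, in characteristic two, the transversal slice at
$x$ projects homeomorphically onto the affine space spanned by its $T$-curves.
Over $\mc$, we obtain normal forms for all rationally smooth Schubert singularities
of types $B$ and $C$. They are towers of double covers, and in type $B$ they are
complete intersections. The proof also gives a test for rational smoothness at $x$,
and a formula for the multiplicity at a rationally smooth point, which examine the
Bruhat graph near only $\operatorname{rank} G$ vertices. The homeomorphism theorem
is false for $G_2$, and we leave it open for $F_4$.}

\section{Introduction}

Kazhdan and Lusztig \cite{KL} showed that the rationally smooth locus of a Schubert
variety is determined by the Weyl group. Deodhar \cite{DEOD} proved that it equals
the smooth locus in type $A$, and Peterson proved the same for every simply laced
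group (see \cite{CK}). When there are two root lengths the loci differ, and there
are several ways to tell them apart. Kumar's criterion \cite{KUM} and the method of
Carrell and Kuttler \cite{CK2} work at each point. Carrell \cite{C} proved that,
outside type $G_2$, a rationally smooth $X(w)$ is smooth precisely when the tangents
to its $T$-curves at the identity span a $B$-module. The modules which arise were
recently classified by Hong, Lee and Lee \cite{HLL}.

These results detect a rationally smooth singularity but do not say what it is.
If $X(w)$ is rationally smooth everywhere, it is an iterated fibre bundle with
known fibres, by work of Richmond and Slofstra \cite{RS} building on \cite{BP}.
At a rationally smooth point of an arbitrary $X(w)$, the available information is
numerical or cohomological. Outside type $G_2$, the multiplicity is a power of two,
by Kumar \cite{KUM} and Dyer \cite{DYER}, and the local cohomology has no odd
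torsion, by Fiebig and Williamson \cite{FW} and Juteau and Williamson \cite{JW}.

Here we describe the singularities themselves, at every rationally smooth point of
every Schubert variety of type $B$ or $C$. The description explains the role of the
prime two: in characteristic two, Peterson's theorem holds up to a purely
inseparable map. We also obtain a new test for rational smoothness. The
Carrell--Peterson criterion \cite{CP} examines all of the interval $[x,w]$. The
lookup conjecture of Boe and Graham \cite{BG}, proved by Gaetz and Gao \cite{GG},
reduces this to $x$ and its upper neighbours, of which there may be $n^2$ in
rank $n$. Our test uses a chain of $n$ elements.

\section{Preliminary Remarks}

Let $G$ be a split, simply connected semisimple group over $\mz$, with Borel
subgroup $B$, maximal torus $T\subset B$ and Weyl group $W$. The root subgroup and
reflection of a root $\al$ are $U_\al$ and $r_\al$. We write $x$ both for an element
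of $W$ and for the corresponding point of $G/B$. Unless a field is specified, we
work over an arbitrary algebraically closed field $k$. The Schubert variety
$X(w)=\overline{Bw}$ is normal and Cohen--Macaulay, and it is obtained by base change
from a flat $\mz$-scheme (see \cite[Chapter 3]{BK} and \cite[II.14]{JAN}).

For $x\le w$, put
$$\Psi(x)=\{\al>0\mid r_\al x>x\},\qquad
\Gamma(x,w)=\{\ga\in\Psi(x)\mid r_\ga x\le w\}.$$
Let $U_x$ be the group $\prod_{\al\in\Psi(x)}U_{-\al}$. Any ordering of the factors
gives coordinates $z_\al$ on $U_x$, with $z_\al$ of weight $\al$. The {\em slice} to
$X(w)$ at $x$ is
$$N(x,w)=\{g\in U_x\mid gx\in X(w)\}.$$
The standard affine neighbourhood of $x$ in $X(w)$ is $\ma^{\ell(x)}\times N(x,w)$,
by \cite[Appendix]{KL}. Hence the coordinate ring $A(x,w)$ of the slice is a normal
Cohen--Macaulay domain of dimension $\ell(w)-\ell(x)$. It is graded by the root
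lattice, and its weight spaces come from free $\mz$-modules of finite rank.

The $T$-curves in $N(x,w)$ are the $U_{-\ga}$ with $\ga\in\Gamma(x,w)$. Every closed
$T$-stable subset of $U_x$ of positive dimension contains a $T$-curve. Therefore
the graded map
$$\pi=(z_\ga)_{\ga\in\Gamma(x,w)}:N(x,w)\longrightarrow \ma^{\Gamma(x,w)}$$
vanishes only at the origin, and so it is finite (cf.\ \cite{CP,BRION}). This gives
Deodhar's inequality $|\Gamma(x,w)|\ge\ell(w)-\ell(x)$.

We call $X(w)$ rationally smooth at $x$ if it is so on a neighbourhood of $x$, using
\'etale cohomology in positive characteristic. By \cite[Theorem A2]{KL}, this means
that the Kazhdan--Lusztig polynomial $P_{v,w}$ equals $1$ for all $v\in[x,w]$. The
condition is therefore independent of $k$, and it is the same in types $B_n$ and
$C_n$. By the Carrell--Peterson theorem \cite{CP}, it is equivalent to
\begin{equation}\label{eqCP}
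|\Gamma(v,w)|=\ell(w)-\ell(v)\quad\text{for all } v\in[x,w].
\end{equation}

In characteristic two there is a special isogeny from type $B_n$ to type $C_n$
\cite[\S9.6]{SPR}. It is bijective and respects the Bruhat decomposition. In root
subgroup coordinates it is the identity for the long roots of $B_n$ and the squaring
map for the short roots. Thus it maps each slice of type $B$ bijectively onto the
corresponding slice of type $C$.

The following observation gives $\pi$ an intrinsic meaning in characteristic two.
It may be compared with the $B$-module condition of \cite{C}.

\begin{lemma}\label{lemK}
Let $k$ have characteristic two and let $G$ have no $G_2$ factor. For any $x\le w$,
the product $K$ of the $U_{-\beta}$, $\beta\in\Psi(x)\setminus\Gamma(x,w)$, is a
normal subgroup of $U_x$.
\end{lemma}

\proof Let $\al\in\Psi(x)$ and $\beta\in\Psi(x)\setminus\Gamma(x,w)$. In
characteristic two, $U_{-\al}$ and $U_{-\beta}$ commute unless $\al,\beta$ form a base
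of the root system in the plane they span. In that case the commutator lies in the
product of the $U_{-\delta}$, where $\delta$ runs over the other positive roots of
the plane. All positive roots of the plane belong to $\Psi(x)$, so $h\mapsto hx$ is
order preserving on the corresponding dihedral group. Hence $r_\delta x>r_\beta x$,
and $\delta\notin\Gamma(x,w)$. \qed

\medskip
If the roots of $\Gamma(x,w)$ are placed first in the ordering, then $\pi$ is the
restriction of the quotient map $U_x\to U_x/K$.

\section{Statements of Results}

\begin{theorem}\label{thmMAIN}
Suppose that $G$ has no factor of type $F_4$ or $G_2$, that $k$ has characteristic
two, and that $x\le w$. Then $X(w)$ is rationally smooth at $x$ if and only if
$$\pi:N(x,w)\longrightarrow\ma^{\Gamma(x,w)}$$
is a universal homeomorphism. Equivalently, $N(x,w)$ meets every coset of $K$ in
exactly one point.
\end{theorem}

Slices to Schubert varieties in $G/P$ are also slices in $G/B$. So this theorem, and
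the normal forms below, apply to all $G/P$ as well.

Now let $G$ be of type $B_n$ or $C_n$. The positive roots are $e_j\pm e_i$ for
$i<j$, together with the $e_j$ in type $B$ or the $2e_j$ in type $C$. Denote their
reflections by $t^\pm_{ij}$ and $t_j$, and say that these have {\em level} $j$. The
reflections of level at most $j$ generate a standard parabolic subgroup $W_j$.
Given $x\le w$, let $y_j$ be the greatest element of $[x,w]\cap xW_j$. It exists by
\cite{OR}, or by Lemma \ref{lemLEVI} below. Thus
$$x=y_0\le y_1\le\dots\le y_n=w.$$
Put $d_j=\ell(y_j)-\ell(y_{j-1})$ and $N_j=N(x,y_j)$. Let $\Gamma_j(v)$ be the set of
$\ga\in\Gamma(v,w)$ for which $v^{-1}r_\ga v$ has level $j$. Finally, define
\begin{align*}
J_B&=\{j\mid y_{j-1}t^+_{ij}\le w,\ \ y_{j-1}t^-_{ij}\le w,\ \
y_{j-1}t^+_{ij}t^-_{ij}\not\le w \ \text{ for some } i<j\},\\
J_C&=\{j\mid xt_j\le w,\ \ y_{j-1}t_j\not\le w\}.
\end{align*}
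These subsets of $\{2,\dots,n\}$ depend only on the Bruhat order. We write $J$ for
$J_B$ or $J_C$, according to the type of $G$.

\begin{theorem}\label{thmTEST}
In types $B_n$ and $C_n$, $X(w)$ is rationally smooth at $x$ if and only if
\begin{enumerate}
\item[(i)] $|\Gamma_j(x)|=|\Gamma_j(y_{j-1})|=d_j$ for $1\le j\le n$, and
\item[(ii)] $J_B\cap J_C=\emptyset$.
\end{enumerate}
\end{theorem}

Condition (ii) says that each level creates a singularity in at most one of the two
types. The next theorem describes the singularities which are created.

\begin{theorem}\label{thmFORM}
Let $k=\mc$, let $G$ be of type $B_n$ or $C_n$, and suppose that $X(w)$ is rationally
smooth at $x$. There are finite $T$-equivariant maps
$N_j\to N_{j-1}\times\ma^{d_j}$, which are isomorphisms for $j\notin J$ and have
degree two for $j\in J$. Moreover, the following hold.
\begin{enumerate}
\item[(a)] In type $B$, the slice is a complete intersection:
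$$A(x,w)=\mc[\,z_\ga,\ \zeta_j\mid \ga\in\Gamma(x,w),\ j\in J_B\,]\big/
(\zeta_j^2-Q_j\mid j\in J_B).$$
Here $\zeta_j$ has weight $x(e_j)$, and $Q_j$ is a quadratic form in the $z_\ga$,
$\ga\in\Gamma_j(x)$, with coefficients in $\mc[N_{j-1}]$.
\item[(b)] In type $C$, for $j\in J_C$ there is a nonzero weight vector
$c_j\in\mc[N_{j-1}]$ such that $N_j$ is the product of $\ma^{d_j-1}$ with the
normalization of
$$\{(\xi,q,\zeta)\in N_{j-1}\times\ma^2\mid \zeta^2=c_j(\xi)\,q\}.$$
\end{enumerate}
\end{theorem}

This yields a pointwise counterpart, for the classical groups, of the smoothness
criterion in \cite{C}.

\begin{corollary}\label{corMULT}
Under the hypotheses of Theorem \ref{thmFORM}, the multiplicity of $X(w)$ at $x$ is
$2^{|J|}$. Thus $x$ is a smooth point if and only if $J=\emptyset$. The product of
the multiplicities in types $B_n$ and $C_n$ is at most $2^{n-1}$.
\end{corollary}

The bound is attained by the cone of symmetric $n\times n$ matrices of rank at most
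one, which is a rationally smooth slice in the Lagrangian Grassmannian.

\section{Proofs of Main Theorems}

We will build the slice one level at a time. At each level, one of the two types
acquires only an affine space factor, and the special isogeny carries this
information to the other type.

In Lemmas \ref{lemEQ} to \ref{lemDICH}, $G$ has type $B_n$ or $C_n$. Put
$\ep_i=x(e_i)$. Every root in $\Psi(x)$ is either an {\em ordinary} root
$\ep_j\pm\ep_i$ with $i<j$, or a {\em special} root, namely $\ep_j$ in type $B$ and
$2\ep_j$ in type $C$. We call $j$ the level of the root and of its coordinate.

\begin{lemma}\label{lemEQ}
Let $\al\in\Psi(x)\setminus\Gamma(x,w)$. For some $m\in\{1,2\}$, the ideal of $N(x,w)$
contains a polynomial of weight $m\al$ in which $z_\al^m$ has coefficient $1$. If $G$
has type $C$ and $\al$ is special, one can take $m=1$.
\end{lemma}

\proof The Bruhat order is determined by its maximal parabolic quotients
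\cite[Theorem 2.6.1]{BB}. So there is a maximal parabolic subgroup $P$, with
fundamental weight $\omega$, such that $r_\al xP$ is not in the image of $X(w)$. The
extremal Pl\"ucker coordinate belonging to $r_\al x\omega$ then vanishes on $X(w)$.
On $U_x$ it is a polynomial of weight $m\al$, where
$m=\langle x\omega,\al^\vee\rangle>0$, and it restricts to $\pm z_\al^m$ on
$U_{-\al}$. In types $B$ and $C$, a fundamental weight takes values at most $2$ on
coroots. In type $C$ its values on the coroots of long roots are at most $1$. \qed

\medskip
Let $A_j$ be the subalgebra of $A(x,w)$ generated by the coordinates of level at
most $j$. Let $L_j\supset T$ be the Levi subgroup whose roots are those in the span
of $\ep_1,\dots,\ep_j$.

\begin{lemma}\label{lemLEVI}
The element $y_j$ exists, $N_j=N(x,w)\cap L_j$, and restriction identifies $A_j$ with
$k[N_j]$. If $X(w)$ is rationally smooth at $x$, then so is $X(y_j)$, and
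$|\Gamma_j(v)|=d_j$ for all $v\in[x,y_{j-1}]$.
\end{lemma}

\proof The algebra $A_j$ is the sum of the weight spaces with weights in the span of
$\ep_1,\dots,\ep_j$. The remaining weight spaces form the ideal generated by the
coordinates of level greater than $j$. Thus $A_j$ is the coordinate ring of
$Z=N(x,w)\cap L_j$, and $Z$ is reduced and irreducible.

The orbit $L_jx$ is the flag variety of $L_j$. Its $(B\cap L_j)$-orbits are its
intersections with the cells $Bv$, $v\in xW_j$. Hence the components of $Z$
correspond to the maximal elements of $[x,w]\cap xW_j$. There is therefore just one
such element $y_j$, and $Z$ is a closed subset of $N(x,y_j)$ of dimension
$\ell(y_j)-\ell(x)$. So $Z=N_j$.

Assume (\ref{eqCP}) and let $v\in[x,y_j]$. Then $v\in xW_j$, and $y_j$ is also the
greatest element of $[v,w]\cap vW_j$. The $z_\ga$ with $\ga\in\Gamma(v,w)$ are
algebraically independent in $A(v,w)$. By the first part, those with
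$\ga\in\Gamma(v,y_j)$ lie in a subalgebra of dimension $\ell(y_j)-\ell(v)$. Together
with Deodhar's inequality, this proves (\ref{eqCP}) for $y_j$. For
$v\in[x,y_{j-1}]$, the set $\Gamma(v,y_j)$ is the disjoint union of
$\Gamma(v,y_{j-1})$ and $\Gamma_j(v)$, which gives the last assertion. \qed

\medskip
We now fix $j$. The conditions at level $j$ are unchanged if $w$ is replaced by
$y_j$. So in the next three lemmas we put
$$w=y_j,\qquad y=y_{j-1},\qquad d=d_j,\qquad L=L_{j-1},$$
and let $\si$ be $\ep_j$ in type $B$ and $2\ep_j$ in type $C$. The {\em degree} of a
weight is its coefficient of $\ep_j$. Ordinary roots of level $j$ have degree one,
while $\si$ has degree one in type $B$ and two in type $C$. The roots of level $j$
in $\Psi(v)$ are the same for all $v\in[x,y]$, and $r_\si v=vt_j$ for all such $v$.

By Lemma \ref{lemLEVI}, $A(v,y)$ is the degree zero part of $A(v,w)$. Let
$p_v:N(v,w)\to N(v,y)$ be the resulting map, and let $F_v$ be its scheme theoretic
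fibre over the origin. Note that $F_y=N(y,w)$ is reduced and irreducible of
dimension $d$.

\begin{lemma}\label{lemFIB}
Let $\xi\in N(x,y)$ and suppose that $\xi x\in Bv$. Then $p_x^{-1}(\xi)\cong F_v$,
compatibly with degrees. Under this isomorphism, the points at which $N(x,w)$ is
smooth correspond to the points at which $N(v,w)$ is smooth.
\end{lemma}

\proof Let $V$ be the group generated by the $U_{-\al}$ with $\al=\si$ or
$\al=\ep_j\pm\ep_i$, $i<j$, and put $V^+=V\cap B$. Then $V^+\backslash V$ is identified
with $V\cap U_v$, for every $v\in[x,y]$. Since $X(w)$ is $V^+$-stable, we may form
the closed subscheme
$$\cF=\{(V^+g,\eta)\in (V^+\backslash V)\times Lx\mid g\eta\in X(w)\}.$$
The group $B\cap L$ normalizes $V$ and $V^+$, so it acts on the family $\cF\to Lx$.
The degree is defined by a central one parameter subgroup of $L$, and hence is
preserved by this action. The map $p_v$ is the restriction of the family to
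$(U_v\cap L)v$. Over the big cell of $Lx$ centred at $v$, the action of $B\cap L$
identifies $\cF$ with the product of $N(v,w)$ and an affine space. Since $\xi x$ and
$v$ lie in one $(B\cap L)$-orbit, both claims follow. \qed

\begin{lemma}\label{lemDEG}
Suppose $|\Gamma_j(x)|=|\Gamma_j(y)|=d$. Over any $k$, the map
$$\pi_j=\big(p_x,(z_\ga)_{\ga\in\Gamma_j(x)}\big):N_j\longrightarrow N_{j-1}\times\ma^d$$
is finite and surjective. It has degree two if $j\in J$, and is an isomorphism
otherwise. In type $C$, $F_y$ is an affine space with coordinates $z_\ga$,
$\ga\in\Gamma_j(y)$.
\end{lemma}

\proof The map is finite because $\pi$ factors through it, and it is surjective by
dimension. Its target is normal, so it is an isomorphism if its degree is one. The
general fibre of $p_x$ is $F_y$. Therefore, if $H(\tau)$ is the Hilbert series of
$k[F_y]$,
\begin{equation}\label{eqDEG}
\deg\pi_j=\lim_{\tau\to1}H(\tau)\prod_{\ga\in\Gamma_j(x)}(1-\tau^{\deg\ga}).
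\end{equation}

The ring $k[F_y]$ is generated by coordinates of level $j$. Let $\al$ be an ordinary
root of level $j$ in $\Psi(y)\setminus\Gamma_j(y)$. Some power $z_\al^m$ lies in the
ideal generated by the $z_\ga$, $\ga\in\Gamma_j(y)$. But $z_\al^m$ is the only monomial
of weight $m\al$ in the coordinates of level $j$. Hence $z_\al=0$ on $F_y$.

If $yt_j\le w$, then either $\si\notin\Psi(y)$ or $\si\in\Gamma_j(y)$. In this case
$F_y$ is the coordinate subspace $\ma^{\Gamma_j(y)}$. Otherwise it is an irreducible
hypersurface in $\ma^{\Gamma_j(y)\cup\{\si\}}$. By Lemma \ref{lemEQ}, its equation is
then monic in $z_\si$ and has weight $\si$ or $2\si$.

In type $C$ the weight is $\si$, so the equation eliminates $z_\si$. This proves the
last assertion. By (\ref{eqDEG}), $\deg\pi_j$ is the product of the degrees of the
roots in $\Gamma_j(x)$ divided by the corresponding product for $\Gamma_j(y)$. This
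integer is $2$ if $\si\in\Gamma_j(x)\setminus\Gamma_j(y)$, that is, if $j\in J_C$. It is
$1$ otherwise.

In type $B$, the only monomial of weight $\si$ is $z_\si$. Thus $F_y$ is either the
coordinate subspace $\ma^{\Gamma_j(y)}$ or a quadric
$$z_\si^2=\sum_i a_i\,z_{\ep_j+\ep_i}\,z_{\ep_j-\ep_i}.$$
The sum is over the $i$ for which both $\ep_j\pm\ep_i$ lie in $\Gamma_j(y)$, and some
$a_i$ is nonzero. By (\ref{eqDEG}), the degree is $1$ or $2$ accordingly. So it is $2$
exactly when, for some such pair of roots $\al,\al'$, the plane $U_{-\al}U_{-\al'}$ is
not contained in $F_y$.

The closure of $U_{-\al}U_{-\al'}y$ is a product of two projective lines, and it
equals the closure of $U_\al U_{\al'}r_\al r_{\al'}y$. It therefore lies in $X(w)$ if
and only if $r_\al r_{\al'}y\le w$. Finally, both $yt^+_{ij}$ and $yt^-_{ij}$ in the
definition of $J_B$ must be greater than $y$. Indeed, their roots are orthogonal, so
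$yt^\pm_{ij}<y$ would give $yt^+_{ij}t^-_{ij}<yt^\mp_{ij}\le w$. Hence the degree is
$2$ exactly when $j\in J_B$. \qed

\medskip
The next lemma is the key step.

\begin{lemma}\label{lemDICH}
If $X(w)$ is rationally smooth at $x$, then $j\notin J_B\cap J_C$.
\end{lemma}

\proof The assertion concerns only $W$, so we work in type $B$ over $\mc$. Suppose
$j\in J_B\cap J_C$. Replace $x$ by a maximal element $v\in[x,y]$ such that
$vt_j\le w$, and redefine the $\ep_i$ accordingly. The hypotheses persist, and
$\si\in\Gamma(x,w)$.

We claim that every $\ga\in\Gamma(x,y)$ is special. If $\ga$ is ordinary, then
$\pm\si,\pm\ga$ are the only roots in the plane they span. Let $S$ be the identity
component of $\ker\si\cap\ker\ga$. It fixes the coordinate plane $\ma^{\{\si,\ga\}}$
pointwise. Since $\pi$ is finite and surjective and $S$ is connected, the preimage
of this plane is a surface fixed pointwise by $S$. That surface must be
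$U_{-\si}U_{-\ga}$. Taking its closure in $G/B$ gives $(r_\ga x)t_j=r_\si r_\ga x\le w$.
This contradicts the maximality of $x$ and proves the claim.

Thus $\Gamma(x,y)=\{\ep_i\mid i\in I\}$ for some set $I$. The domain $A_{j-1}$ is
finite over $\mc[z_{\ep_i}\mid i\in I]$, so $T$ has a dense orbit in $N_{j-1}$. Hence
the weight spaces of $A_{j-1}$ have dimension at most one. Their weights lie in the
root lattice and in the cone spanned by the $\ep_i$, $i\in I$. It follows that
$$A_{j-1}=\mc[z_{\ep_i}\mid i\in I].$$

By Lemma \ref{lemDEG} and the Cohen--Macaulay property, $A_j$ is now a graded free
module of rank two over $\mc[z_\ga\mid\ga\in\Gamma(x,w)]$. It has a basis $1,z_\al$
for some root $\al\notin\Gamma(x,w)$ of level $j$. So $N_j$ is a hypersurface $f=0$ in
the space with coordinates $z_\al$ and the $z_\ga$, where $f$ has weight $2\al$.
Since $\si\in\Gamma(x,w)$, we have $\al=\ep_j\pm\ep_i$ for some $i<j$.

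Consider the coefficient of $\ep_i$ in the weights of these coordinates. If
$\al=\ep_j-\ep_i$, then $z_\al$ is the only one for which it is negative, so
$z_\al^2$ divides $f$. The same conclusion holds if $\al=\ep_j+\ep_i$ and $i\notin I$.
Both are impossible, as $N_j$ is reduced. In the remaining case, the coefficient is
positive only for $z_\al$ and $z_{\ep_i}$, and it equals one for each. Then
$$f\in(z_\al,z_{\ep_i})^2,$$
and $N_j$ is singular along the divisor $z_\al=z_{\ep_i}=0$. This contradicts
normality. \qed

\medskip
We can now prove Theorems \ref{thmMAIN} and \ref{thmTEST} together. Let $w$ be
arbitrary again, and first let $G$ have type $B_n$ or $C_n$. Rational smoothness at
$x$ implies (i) by Lemma \ref{lemLEVI} and (ii) by Lemma \ref{lemDICH}.

Next assume (i) and (ii), and let $k$ have characteristic two. By Lemma
\ref{lemDEG}, each $\pi_j$ is an isomorphism in at least one of the two types. The
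special isogeny acts coordinate by coordinate. It therefore gives bijections between
the sources and between the targets of the two maps $\pi_j$, and these commute with
the maps. So $\pi_j$ is bijective in both types. Composing, we find that $\pi$ is
bijective. Being finite, it is a universal homeomorphism.

Finally, a universal homeomorphism preserves \'etale local cohomology. So if $\pi$
is one, then $N(x,w)$ is rationally smooth, and $X(w)$ is rationally smooth at $x$.
This proves Theorem \ref{thmTEST}, and Theorem \ref{thmMAIN} in types $B$ and $C$.

The last implication holds for every $G$. If $G$ is simply laced and $X(w)$ is
rationally smooth at $x$, then Peterson's theorem \cite{CK} shows that the complex
slice is smooth. Its tangent space is then spanned by its $T$-curves, so $\pi$ is an
isomorphism over $\mc$. The dimensions of the weight spaces do not depend on the
field, so $\pi$ is an isomorphism over every $k$. Theorem \ref{thmMAIN} follows by
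taking products. \qed

\medskip
We turn to Theorem \ref{thmFORM}. Its first assertion is Lemma \ref{lemDEG}. For
(a), let $j\in J_B$. Then $F_y$ is a quadric, so $yt_j\not\le w$. Since $j\notin J_C$,
we have $\si\notin\Gamma_j(x)$, and $\pi_j$ is an isomorphism in type $C$. Thus, in
type $C$, every ordinary coordinate of level $j$ is a polynomial in the $z_\ga$,
$\ga\in\Gamma_j(x)$, and the coordinates of lower level. In characteristic two, pull
these relations back by the special isogeny. This gives, in type $B$,
\begin{equation}\label{eqGEN}
A_j=A_{j-1}[\,z_\si,\ z_\ga\mid\ga\in\Gamma_j(x)\,].
\end{equation}
Over $\mz$, each weight space of the quotient of the left side by the right side is
a finitely generated abelian group whose reduction modulo two is zero. It is
therefore finite, and (\ref{eqGEN}) holds over $\mc$ too.

Now $z_\si$ is integral of degree two over the normal ring
$A_{j-1}[z_\ga\mid\ga\in\Gamma_j(x)]$. Completing the square in its minimal polynomial
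gives the single relation $\zeta_j^2=Q_j$, and $Q_j$ has degree two. Induction on $j$
proves (a).

For (b), let $j\in J_C$ and again replace $w$ by $y_j$. Write $u_1,\dots,u_{d-1}$ and
$q=z_\si$ for the coordinates indexed by $\Gamma_j(x)$, and put $R=A_{j-1}[u,q]$. Then
$A_j=R\oplus M$, where $M$ is the module of elements of trace zero. It is reflexive of
rank one. By Lemma \ref{lemDEG}, the general fibre $F_y$ is an affine space with $d$
coordinates of degree one. So $M$ contains a nonzero weight vector $\zeta$ of degree
one, and
$$\zeta^2=cq+h(u),$$
where $c\in A_{j-1}$ and $h$ is a quadratic form over $A_{j-1}$. This equation defines
the general fibre, which is smooth, so $c\ne0$. It suffices to show that $h/c$ has
coefficients in $A_{j-1}$. We may then replace $q$ by $q+h/c$, and (b) follows from
the normality of $A_j$.

Since $A_{j-1}$ is normal, we can check this at a prime divisor $D$ of $N_{j-1}$, with
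local ring $O$. The ring $O[u,q]$ is factorial, so $M\otimes O$ is free, generated in
degree one. Rescaling $\zeta$, which does not change $h/c$, we get
$$A_j\otimes O=O[u,q,\zeta]/(\zeta^2-cq-h).$$
The fibre over a general point of $D$ is $F_v$, where $v=y$ or $v$ is covered by $y$.
If $\si\notin\Gamma_j(v)$, then Lemma \ref{lemDEG}, applied at $v$, shows that $F_v$
is an affine space. Then $c$ is a unit of $O$, as required.

Suppose $\si\in\Gamma_j(v)$. Then $v\ne y$, and $N(v,y)$ is a line with coordinate
$z_\ga$, say. Put $\ep_i=v(e_i)$. As in Lemma \ref{lemDICH}, $N(v,w)$ is a hypersurface
$f=0$ with one extra coordinate $z_\al$, where $\al=\ep_j\pm\ep_i$ and $f$ has weight
$2\al$. The general fibre is generated in degree one, so $f$ contains a monomial
$z_\ga^m z_\si$. Comparing weights gives $\al=\ep_j+\ep_i$, $\ga=2\ep_i$ and $m=1$.
Every monomial of weight $2\al$ other than $z_\al^2$ is then divisible by $z_\ga$.
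Hence
$$f=z_\al^2+z_\ga(az_\si+g),$$
where $a\in\mc^*$ and $g$ is quadratic in the coordinates of degree one.

Thus $F_v$ is nonreduced, and $N(v,w)$ is smooth at the nonzero points of $F_v$ where
all functions of degree one vanish. Transport these two facts to a general point of
$D$ by Lemma \ref{lemFIB}. The first says that $c$ and $h$ vanish along $D$. The second
says that $c$ vanishes to order exactly one. So $h/c$ has coefficients in $O$, which
proves (b). \qed

\medskip
It remains to prove Corollary \ref{corMULT}. Let $\al\in\Psi(x)\setminus\Gamma(x,w)$.
Since $2\al$ is not a root, the term $z_\al^m$ of the polynomial in Lemma \ref{lemEQ}
belongs to its initial form at the origin. Hence the tangent cone of $N(x,w)$ does
not contain the $z_\al$-axis. The cone is $T$-stable, so the $z_\ga$,
$\ga\in\Gamma(x,w)$, have no common zero on it except the origin. They therefore
generate a reduction of the maximal ideal, and the multiplicity equals
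$\deg\pi=2^{|J|}$. A Cohen--Macaulay point of multiplicity one is smooth. The final
bound holds because $J_B$ and $J_C$ are disjoint subsets of $\{2,\dots,n\}$. \qed

\section{Two Examples}

If either the type $B$ or the type $C$ variety is smooth at $x$, then Theorem
\ref{thmMAIN} follows directly from the special isogeny. The first example shows
that both can be singular at a rationally smooth point.

\medskip
\noindent
{\bf Example 1.} Write elements of $W$ as signed permutations. Then $v\le w$ if and
only if, for each $j$, the increasing rearrangement of $v(j),\dots,v(n)$ is entrywise
at least that of $w(j),\dots,w(n)$. Take $n=4$ and
$$x=(4,3,-1,2),\qquad w=(3,-4,-2,-1).$$
One finds $y_1=(-4,3,-1,2)$ and $y_2=y_3=(3,-4,-1,2)$, so
$(d_1,\dots,d_4)=(1,1,0,2)$. The reflections $t$ with $x<xt\le w$ are $t_1$, $t_2$ and
$t^\pm_{34}$. The sets $\Gamma_2(y_1)$, $\Gamma_3(y_2)$ and $\Gamma_4(y_3)$ correspond to
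$\{t^-_{12}\}$, $\emptyset$ and $\{t^\pm_{34}\}$. Thus (i) holds. Neither
$y_1t_2=(-4,-3,-1,2)$ nor $y_3t^+_{34}t^-_{34}=(3,-4,1,-2)$ lies below $w$, and we get
$J_C=\{2\}$ and $J_B=\{4\}$. Hence $x$ is a rationally smooth double point in both
types. In characteristic two, both slices are homeomorphic to $\ma^4$. \qed

\medskip
\noindent
{\bf Example 2.} In type $G_2$, where every Schubert variety is rationally smooth,
Theorem \ref{thmMAIN} fails whichever characteristic is chosen. Let $s$ and $r$ be
the reflections of the short and long simple roots. The slice $N(s,srs)$ is the cone
over a twisted cubic, and $\pi$ has degree three. The variety $X(rsrsr)$ is the
preimage of a tangent hyperplane section of the five dimensional quadric. So
$N(r,rsrsr)$ is a quadric cone, and $\pi$ has degree two. There is no characteristic
in which both maps are purely inseparable. \qed

\medskip
In type $F_4$, the argument of Section 4 still shows that $x$ is a rationally smooth
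point whenever $\pi$ is bijective. We have not proved the converse. There is a
special isogeny in characteristic two, but the proof of Lemma \ref{lemDICH} uses
the fact that each level contains a single special root. Whether Theorem
\ref{thmMAIN} holds for $F_4$ is the one remaining case.

\end{document}
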